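\documentclass{amsart}

\usepackage{a4wide,amssymb,mathrsfs}

\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Convention}[Theorem]{Convention}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Examples}[Theorem]{Examples}

\def\A{{\mathscr A}}
\def\C{{\mathbf C}}
\def\PP{{\mathbf P}}
\def\OO{{\mathcal O}}
\def\Cy{{\mathcal Z}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pol}{Pol}
\let\ge\geqslant
\let\le\leqslant
\let\x\times
\let\ox\otimes

\begin{document}

\title[Higher order resolutions and the Adams spectral sequence]
{Higher order resolutions and the complexity\\of the Adams spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}


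\maketitle

This paper shows that each term of the mod $p$ Adams spectral sequence of the
sphere can be computed in time polynomial in the size of the E$_2$-term. More
precisely, the main result \ref{main} provides, for every prime $p$ and every
$r\ge2$, a deterministic algorithm which finds the differentials
$d_2,\dots,d_r$ in all filtrations and in internal degrees $t\le T$ in
$$
\exp\bigl(O(\log^3T)\bigr)
$$
steps. By a theorem of Burklund \cite{Burklund} the E$_2$-term has dimension
$\exp(\Theta(\log^3T))$ in this range, so only the constant in the exponent can
be improved. Our constant grows quickly with $r$. We make no claim of practical
efficiency, and we do not obtain such a bound for E$_\infty$.

For $r=2$ an algorithm is due to Baues and Jibladze \cite{BJ,BJ2}. It rests on
the secondary Steenrod algebra of \cite{Baues} and was developed further in
\cite{Nassau,Chua}. The later terms were identified with higher order Ext groups
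by Baues and Blanc \cite{BB} and by Chua \cite{Chua}, but over structures which
are defined topologically. To make them computable, Baues proposed a conjectural
differential algebra of higher operations \cite{BauesConj}, which we do not use.
The programs of \cite{LWX} deduce many long differentials from short ones,
without a guarantee of finding all of them. In principle everything is
computable by the methods of \cite{Brown,CKMVW}, but these work with simplices
whose dimension exceeds the stem. To our knowledge no bound subexponential in
$T$ was known even for $d_3$.

The proof has three ingredients. First, higher order structure on a module is
recorded by a tower of bounded height built on its Koszul resolution, and it
passes from a module to its syzygy without loss of order (\ref{syz}). Second,
the $k$-invariants of such a tower are polynomial cochain formulas whose degree
depends only on the height (\ref{control}). Third, formulas of bounded degree
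can be handled in time polynomial in the cohomological dimension, if they are
evaluated on small acyclic complexes instead of simplices (\ref{small}).

\section{Koszul resolutions}\label{primary}

We start with the primary algebra. Throughout, $k=\mathbb F_p$, $\A$ is the mod
$p$ Steenrod algebra, and cohomology is reduced with coefficients in $k$. For a
graded module $M$ we write $M[j]$ for its $j$-fold desuspension, with the usual
signs in the action, and $M^{\le b}$ for its quotient by the part of degree
$>b$.

\begin{Definition}
Let $G\subset\A$ be spanned by the $Sq^i$ with $i>0$ if $p=2$, and by the
$\beta^\epsilon P^i$ with $\epsilon+i>0$ if $p$ is odd. An element of $\A$ has
\emph{length} $\le\ell$ if it is a linear combination of products of at most
$\ell$ elements of $G$. An element of a free module $\A\ox V$ has length
$\le\ell$ if its coefficients do.

Let $\Lambda_j\subset G^{\ox j}$ consist of the tensors which are carried into
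$G^{\ox(j-1)}$ by each multiplication of two adjacent factors. For an
$\A$-module $M$ put
$$
V_j(M)=\Lambda_j\ox M,\qquad R_j(M)=\A\ox V_j(M).
$$
We omit $M$ from the notation when no confusion can arise.
\end{Definition}

\begin{Theorem}[Priddy \cite{Priddy}]\label{priddy}
The $R_j(M)$ form a subcomplex of the bar resolution of $M$, and this subcomplex
is again a resolution. Its differential $\partial$ carries $V_j$ to elements of
length $\le1$. Let $B_j=\partial R_{j+1}$. Every element of $B_j$ of length
$\le\ell$ is the boundary of an element of length $\le\ell$.
\end{Theorem}

The last assertion expresses the Koszul property of $\A$. If $R_j$ is filtered
by length plus $j$, the associated graded complex is the tensor product of $M$
with the Koszul complex of the algebra $\mathrm{gr}\,\A$. The latter complex
resolves $k$, since the admissible monomials are a Poincar\'e-Birkhoff-Witt
basis.

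\begin{Convention}\label{range}
Fix integers $m$ and $b$ with $m\le b\le2m-5$. From now on a \emph{module} is a
finite dimensional graded $\A$-module concentrated in degrees $m,\dots,b$. It is
\emph{free} if it has the form $(\A\ox V)^{\le b}$; such modules are projective
among modules. We truncate $V_j$, $R_j$ and $B_j$ above degree $b$, which does
not affect \ref{priddy}. Then $V_j$ is an exact functor, $V_j(M)$ lies in
degrees $\ge m+j$, and $\dim V_j(M)\le m^j\dim M$. Spectra $X$, $K$ to be
resolved are $(m-1)$-connected and have cohomology of finite type.
\end{Convention}

\section{Koszul towers}

We now describe higher order structure on a module. The construction is that of
Toda's realization theory \cite{Toda}, see also \cite[\S3]{BE}, applied to the
resolution \ref{priddy}. Order 1 corresponds to the secondary level of
\cite{BJ}.

\begin{Definition}\label{koszul}
A \emph{Koszul tower} $Z$ \emph{of order $n$} for a module $M$ consists of fibre
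sequences of spectra $L_j\to Z_j\to Z_{j-1}$ for $0\le j\le n$, with $Z_{-1}=*$,
and of $\A$-linear maps
$$
e_j:H(Z_j)\to M^{\le b-j},\qquad\text{where }H(Z_j):=H^*(Z_j)^{\le b-j}.
$$
Here $L_j$ is the product of Eilenberg-Mac Lane spectra with $V_j[j]$ as its
space of fundamental classes. Restriction to $L_j$ and transgression give maps
$$
\rho:H(Z_j)\to R_j[j],\qquad\tau:R_{j+1}[j]\to H(Z_j).
$$
We require that $e_0$ be the augmentation and, for $j<n$, that $e_{j+1}$ extend
$e_j$ in degrees $\le b-j-1$ and that $e_j\tau=0$ and $\rho\tau=\partial$.

A spectrum $X$ with $H^*(X)^{\le b}=M$ \emph{realizes} $Z$ if there is a map
$X\to Z_n$ whose projections to the $Z_j$ induce the $e_j$.
\end{Definition}

\begin{Lemma}\label{split}
The map $\rho$ carries $\ker e_j$ isomorphically onto $B_j[j]$. For $j\ge1$
there is an exact sequence
$$
0\to M^{\le b-j}\to H(Z_j)\xrightarrow{\ \rho\ }B_j[j]\to0,
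$$
and $e_j$ is a retraction of it. The first term is the image of $H(Z_{j-1})$,
and is embedded by means of the fundamental classes $V_0=M$ of $Z_0$.
\end{Lemma}

\begin{proof}
For $j=0$ the claim is clear. If it holds for $j$, then $\tau$ has image
$\ker e_j$ and kernel $B_{j+1}[j]$. The long exact sequence of
$L_{j+1}\to Z_{j+1}\to Z_j$ now gives the claim for $j+1$.
\end{proof}

Thus $e_j$ determines the $k$-invariants $\tau(v)$, $v\in V_{j+1}$, by the
equations $e_j\tau=0$, $\rho\tau=\partial$. We use these equations to define
$\tau$ also for $j=n$. The exact sequence is available before $e_j$ is chosen,
so a Koszul tower is built by choosing one retraction at each stage.

\begin{Examples}\label{sphere}
1. Every spectrum $X$ realizes a Koszul tower. Indeed, if $X\to Z_j$ induces
$e_j$, then it annihilates the $\tau(v)$ and lifts to $Z_{j+1}$. The lift
induces a retraction $e_{j+1}$.

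2. Let $X=S^m$. Since $B_j[j]$ vanishes in degree $m$, there is at most one
retraction at each stage. By the first example it exists, and the resulting
tower is realized by $S^m$.
\end{Examples}

For $q\le b-n$ an element $\alpha\in\pi_qZ_n$ defines a linear form on
$H^q(Z_n)$. Restricting it to the fundamental classes of $Z_0$ and to the
classes $\tau(v)$ we get a homomorphism
$$
\pi_qZ_n\to(M^q)^*\oplus(V_{n+1}^{q+n})^*.
$$
We denote its image by $D^q(Z)$.

\begin{Proposition}\label{diff}
Let $X$ realize a Koszul tower $Z$ of order $n\ge1$ and let $q\le b-n$. Then
$(x,y)\in D^q(Z)$ if and only if $x$ is an element of $\Ext_\A^{0,q}(H^*X,k)$
which survives to $\mathrm E_{n+1}$ in the Adams spectral sequence of $X$ and
$y$ is a cocycle representing $d_{n+1}x$.
\end{Proposition}

\begin{proof}
The construction \ref{sphere}.1 with $b=\infty$ gives an infinite tower $\hat Z$
under $X$. The fibres of the maps $X\to\hat Z_j$ form an Adams resolution whose
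free resolution is the untruncated Koszul resolution of $H^*X$. Hence the Adams
spectral sequence is the homotopy spectral sequence of $\hat Z$. In it $x$
survives to $\mathrm E_{n+1}$ precisely if it lifts to $\pi_q\hat Z_n$, and the
representatives of $d_{n+1}x$ are the values of the next $k$-invariant on the
lifts.

We can choose $\hat Z$ together with maps $\hat Z_j\to Z_j$ under $X$, for
$j\le n$, which induce the projections on layers and have $(b-j)$-connected
fibres. Suppose this has been done for $j$. By \ref{split} the $k$-invariants of
$\hat Z_{j+1}$ belonging to generators of degree $\le b$ come from $Z_j$. So
$\hat Z_{j+1}$ arises from $\hat Z_j\x_{Z_j}Z_{j+1}$ by killing classes of
degree $>b-j$ which vanish on $X$, and we lift the map from $X$ accordingly. In
the end $\pi_q\hat Z_n=\pi_qZ_n$.
\end{proof}

Other sign conventions change the differentials by signs depending on the
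bidegree, which is immaterial here. To reach filtration $s$ in the tower of $X$
itself one would need height greater than $s$. We shall instead replace $X$
repeatedly by the next term of an Adams resolution, keeping the order fixed.
This is justified by the following result, in which the tower $W$ is \emph{not}
assumed to come from topology.

\begin{Theorem}\label{syz}
Let $X\xrightarrow{\pi}K\to X'$ be a cofibre sequence in which $K$ is a product
of mod $p$ Eilenberg-Mac Lane spectra and $\pi^*$ is surjective. Let
$$
0\to M'\to F\xrightarrow{\pi^*}M\to0
$$
be its truncated cohomology. Let $(Z,e)$, $(W,\varepsilon)$, $(Z',e')$ be Koszul
towers of order $n$ for $M$, $F$, $M'$, and let
$Z\xrightarrow{i}W\xrightarrow{\sigma}Z'$ be maps of towers with null composite
such that
$$
e_ji^*=\pi^*\varepsilon_j,\qquad\varepsilon_j\sigma^*=e'_j.
$$
If $X$ realizes $Z$, then $X'$ realizes $Z'$.
\end{Theorem}

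\begin{proof}
Let $f_j:X\to Z_j$ be the realization. We construct compatible maps
$g_j:K\to W_j$ which induce $\varepsilon_j$ and satisfy $g_j\pi\simeq if_j$. For
$j=0$ this is possible since maps into $W_0$ are classified by cohomology
classes.

Suppose $g_j$ is given. As $\varepsilon_j\tau=0$, it has a lift
$g:K\to W_{j+1}$. Let $L$ be the fibre of $W_{j+1}\to W_j$. The difference of
$g\pi$ and $if_{j+1}$ factors through a map $X\to L$, which extends over $K$
because $\pi^*$ is surjective. After correcting $g$ we therefore have
$g\pi\simeq if_{j+1}$.

Now $g^*$ and $\varepsilon_{j+1}$ are two retractions having the same composite
with $\pi^*$. So $\varepsilon_{j+1}-g^*=\theta\rho$ for a homomorphism $\theta$
from $B_{j+1}(F)[j+1]$ to $(M')^{\le b-j-1}$. Since $F$ is projective its Koszul
resolution splits, and $\theta$ extends to $R_{j+1}(F)[j+1]$. The extension is
induced by a map $K\to L$ whose composite with $\pi$ is null. Adding this map to
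$g$ gives $g_{j+1}$.

Finally $\sigma g_n\pi$ is null, so $\sigma g_n$ factors through a map
$X'\to Z'_n$. Since $M'\to F$ is injective, its projections induce the maps
$\varepsilon_j\sigma^*=e'_j$.
\end{proof}

\section{Polynomial functors of acyclic complexes}

A simplex of dimension $m$ has exponentially many faces. In this section we
introduce a category of test objects in which a formula of bounded degree is
determined by its values on polynomially many objects of bounded size.

\begin{Convention}
A quantity is \emph{bounded} if it has an upper bound depending only on $p$, on
the order $n$, and on quantities already assumed bounded. In particular the
bound does not depend on $m$, on $b$, or on the modules involved. A construction
is \emph{efficient} if a deterministic algorithm performs it in
$(m+\text{size of the input})^c$ steps with $c$ bounded. A bounded number of
efficient constructions can be composed.
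\end{Convention}

\begin{Definition}
The objects of the category $\C$ are the finite dimensional cochain complexes
$C^0\to\dots\to C^{2m}$ over $k$ with a chosen cocycle $1\in C^0$ whose class is
a basis of $H^*C$. Morphisms are the chain maps preserving $1$. Each
$\Hom(C,C')$ is an affine space, and composition is affine in each variable.
Every object is isomorphic to
$$
k\oplus E^{a_1}\oplus\dots\oplus E^{a_h},\qquad0\le a_1\le\dots\le a_h<2m,
$$
where $E^a$ is the acyclic complex $k\to k$ in degrees $a$, $a+1$. We call $h$
its \emph{rank}.

Let $\Delta_i\in\C$ be the normalized cochain complex of the $i$-simplex, with
the part of degree $\ge2m$ replaced by the cocycles of degree $2m$. A functor
$Z$ on $\C$ has as its \emph{realization} the simplicial object
$|Z|=Z(\Delta_\bullet)$.
\end{Definition}

By the Dold-Kan theorem the functor $C\mapsto C^a$ has contractible realization
for $a<2m$. The functor $\Cy^a$ of $a$-cocycles, $1\le a\le2m$, has realization
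$K(k,a)=\tilde k[S^a]$, the reduced free vector space on the simplicial sphere.

\begin{Definition}
Let $\Pol_w$ denote polynomial functions of degree $\le w$ on an affine space
over $k$. A functor $U$ from $\C$ to finite dimensional vector spaces has
\emph{degree} $\le w$ if the matrix entries of $U(f)$ lie in $\Pol_w$ as
functions of $f$. These functors form an abelian category $\PP_w$, and degrees
add under tensor products. The functor $I_C=\Pol_w(\Hom(-,C))$ belongs to
$\PP_w$ and satisfies $\Hom(U,I_C)=U(C)^*$. It is therefore injective.
\end{Definition}

\begin{Lemma}\label{morita}
Let $w$ be bounded. Restriction to objects of rank $\le w$ identifies $\PP_w$
with the category of finite dimensional modules over an algebra $\Pi_w$ of
dimension $O(m^{2w})$. From this description the values of functors and natural
transformations on objects of bounded rank are obtained efficiently.
\end{Lemma}

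\begin{proof}
The objects of $\PP_w$ are the linear functors on the linear category whose
morphism spaces are the quotients $\Pol_w(\Hom(C,C'))^*$ of $k[\Hom(C,C')]$. Let
$C$ have rank $h>w$. For $A\subset\{1,\dots,h\}$ let $1_A$ be the projection of
$C$ onto the sum of $k$ and the summands indexed by $A$. An $h$-fold difference
annihilates $\Pol_w$, so $\sum_A(-1)^{|A|}1_A=0$ in the linear category. By
induction the identity of $C$ is an explicit linear combination of maps which
factor through objects of rank $\le w$. That is, $C$ is an explicit retract of a
formal sum of such objects. This gives the equivalence and the recipe for
evaluation. There are $O(m^w)$ isomorphism classes of objects of rank $\le w$,
and the sets of morphisms between them have bounded cardinality.
\end{proof}

We always store objects and morphisms of $\PP_w$ as matrices in this way. For
bounded degrees, tensor products and the inclusions $\PP_w\subset\PP_{w'}$ are
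then efficient, and finding a natural transformation with prescribed linear
properties amounts to solving a linear system.

\begin{Lemma}\label{ext}
For $U\in\PP_w$ and the constant functor $k$ one has
$\Ext^q_{\PP_w}(U,k)=(\pi_q|U|)^*$, compatibly with enlarging $w$.
\end{Lemma}

\begin{proof}
The simplicial affine space $\Hom(C,\Delta_\bullet)$ is a product of
realizations of the functors $C'\mapsto(C')^{a_i}$. It thus has a linear
simplicial contraction. Hence $I_{\Delta_\bullet}$ is an injective resolution of
$k$, and $\Hom(U,I_{\Delta_\bullet})=|U|^*$.
\end{proof}

The resolution just used is exponentially large. The minimal one is not.

\begin{Proposition}\label{small}
For bounded $w$ the minimal injective resolution $J_w$ of $k$ in $\PP_w$ is
finite, has total dimension polynomial in $m$ as a $\Pi_w$-module, and can be
constructed efficiently.
\end{Proposition}

\begin{proof}
The injective hull of a simple functor $S$ occurs in $J_w^q$ at most
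$\dim\Ext^q(S,k)$ times. The number of simple functors and the dimensions of
their hulls are at most $\dim\Pi_w$. By \ref{ext} the first two claims will
follow if $\dim\pi_*|S|=O(m^w)$.

The functor $S$ embeds in some $I_C$. Filter $I_C$ by polynomial degree. The
$d$-th quotient is a quotient of the $d$-th tensor power of the functor
$C'\mapsto\Hom(C'/k,C)^*$, where $\Hom$ now denotes all chain maps. The complex
$C'/k$ is projective. Filtering $C$ by one dimensional complexes we see that
this functor is an iterated extension of functors $\Cy^a$, $a\ge1$. Thus $S$ is
a subquotient of $\Cy^{a_1}\ox\dots\ox\Cy^{a_d}$ with $d\le w$. In particular
$S(f)$ depends only on the maps $\Cy^a(f)$. For finite pointed sets $Y_a$ put
$$
\bar S(Y_1,\dots,Y_{2m})=S\Bigl(k\oplus\bigoplus_a\tilde k[Y_a]\ox E^{a-1}\Bigr).
$$
It follows that $|S|\cong\bar S(S^1,\dots,S^{2m})$.

Filter $\bar S$ by the total number of non-base points needed to support an
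element. The decomposition of a functor of pointed sets into cross effects, see
\cite{Pirashvili}, identifies the associated graded functor with
$$
\bigoplus_{h=(h_1,\dots,h_{2m})}\mathrm{cr}_h\ox_{\Sigma_h}
\tilde k\Bigl[\bigwedge_a\bigl(Y_a^{\wedge h_a}/\text{fat diagonal}\bigr)\Bigr],
\qquad\Sigma_h=\prod_a\Sigma_{h_a}.
$$
The cross effects $\mathrm{cr}_h$ are subquotients of those of
$\tilde k[Y_{a_1}]\ox\dots\ox\tilde k[Y_{a_d}]$. So boundedly many of them are
nonzero, these have bounded dimension, and they satisfy $\sum h_a\le w$.

For $Y_a=S^a$ the space in brackets is the one point compactification of the
product of the configuration spaces of $h_a$ points in $\mathbb R^a$. It has the
Fox-Neuwirth cell structure \cite{FN,GS}. A cell is specified by the
lexicographic order of the points and by the first coordinate in which each two
consecutive points differ. The group $\Sigma_h$ permutes these cells freely,
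with at most $(2m)^w$ orbits. Hence the equivariant homology with coefficients
in $\mathrm{cr}_h$ has dimension at most $(2m)^w\dim\mathrm{cr}_h$. This proves
the estimate.

For fixed $p$, the radical and the primitive idempotents of a finite dimensional
algebra over $k$ can be found in deterministic polynomial time \cite{Ronyai}.
Injective hulls are then obtained by linear algebra, and the estimate controls
both the number and the size of the steps in the construction of $J_w$.
\end{proof}

\section{Polynomial towers}

We now build spaces from the functors of the preceding section. Postnikov towers
with polynomial structure maps occur in \cite{Ekedahl}, and the models of
Eilenberg-Mac Lane spaces in \ref{kill} follow the pattern of Cartan's cochain
theories \cite{Cartan}. Our concern is to keep track of degrees and sizes.

\begin{Definition}\label{tower}
A \emph{polynomial tower} is a functor $Z$ from $\C$ to finite pointed sets,
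presented as an iterated extension of the one point functor in the following
sense. Each extension introduces \emph{coordinates} of a certain weight, and
$\OO_w(Z)(C)$ is the space of functions on $Z(C)$ spanned by the nonempty
products of coordinates of total weight $\le w$. An \emph{extension} of $Z$ of
\emph{weight} $\omega\ge1$ with \emph{layer} $L$ has the form
$$
Z'(C)=\{(z,y)\in Z(C)\x U(C)\mid\delta y=\kappa(z)\}.
$$
Here $0\to L\to U\xrightarrow{\delta}U'\to0$ is exact in $\PP_\omega$, the
groups $\pi_*|L|$ vanish outside the degrees $m,\dots,b$, and $\kappa:Z\to U'$
is a natural map \emph{of weight $\le\omega$}, meaning that its composites with
linear forms lie in $\OO_\omega(Z)$. The new coordinates are the linear forms in
$y$, with weight $\omega$. The extension is \emph{trivial} if $|L|$ is
contractible.

A tower is \emph{bounded} if the number of extensions and their weights are
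bounded. A pointed natural map of towers is \emph{bounded} if it pulls
coordinates back into $\OO_w$ for a bounded $w$. Extensions can be pulled back
along such maps.
\end{Definition}

The map $|Z'|\to|Z|$ is a principal fibration with fibre $|L|$. So the homotopy
groups of $|Z|$ lie in degrees $m,\dots,b$. By the Freudenthal theorem we may
regard such spaces, and maps and fibre sequences between them, as belonging to
the category of spectra. This does not change cohomology in degrees $\le b+2$.

The dual $k_w[Z]$ of $\OO_w(Z)$ embeds in a sum of tensor products of the
functors $U$, and hence lies in $\PP_w$. Maps of weight $\le w$ from $Z$ to a
vector space valued functor are the same as natural linear maps out of $k_w[Z]$.
By \ref{ext} we may define
$$
H^q_w(Z):=H^q\bigl(\OO_w(Z)(\Delta_\bullet)\bigr)=H^q\Hom(k_w[Z],J_w).
$$
Every function on a finite vector space is polynomial, so the colimit of these
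groups over $w$ is $H^q|Z|$.

A tower is stored as the list of its morphisms $\delta$ and $\kappa$. For a
given $C$, linear sections of the maps $\delta$ identify $Z(C)$ with the product
of the spaces $L(C)$. Since $\kappa$ has weight $\le\omega$, the space
$\OO_w(Z)(C)$ becomes the span of the monomials of weight $\le w$ in linear
forms on these factors. We calculate with these polynomials and never list the
sets $Z(C)$. It follows from \ref{morita} and \ref{small} that, for bounded
towers and weights, $H_w(Z)$ is obtained efficiently, as are the maps
$H_w(Z)\to H_{w'}(Z)$ and the maps induced by bounded maps.

\begin{Lemma}\label{serre}
Let $Z'$ be an extension of $Z$ with layer $L$, and regard $L$ as an extension
of the point of the same weight. For every $w$ there is an exact sequence
$$
\dots\to H_w^q(Z)\to H_w^q(Z')\to H_w^q(L)\xrightarrow{\tau}H_w^{q+1}(Z),
\qquad q\le b+1,
$$
compatible with enlarging $w$ and with the Serre exact sequence. If the
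extension is trivial, then $H_w(Z)=H_w(Z')$.
\end{Lemma}

\begin{proof}
Filter $\OO_w(Z')/\OO_w(Z)$ by the degree $d$ in $y$. The quotients are
naturally
$$
\bigl(k\oplus\OO_{w-d\omega}(Z)\bigr)\ox\bigl(\Pol_d(L)/\Pol_{d-1}(L)\bigr),
\qquad1\le d\le w/\omega.
$$
Evaluate on $\Delta_\bullet$. The simplicial vector space $|L|$ is linearly
homotopy equivalent to one which vanishes below dimension $m$, and to zero if
the extension is trivial. So the second factor has cohomology in degrees $\ge m$
only, respectively none. This proves the last claim. It also shows by induction
that $H_w$ of any tower vanishes below degree $m$. The kernel of the restriction
$\OO_w(Z')/\OO_w(Z)\to\OO_w(L)$ is filtered by the summands involving
$\OO_{w-d\omega}(Z)$. By the Eilenberg-Zilber theorem it has no cohomology below
degree $2m$, which gives the sequence.
\end{proof}

\begin{Construction}\label{kill}
Put $\Phi_w(C)=C\ox J_w(C)$. This is a resolution of $k$ in $\PP_{w+1}$ which
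contains $J_w=1\ox J_w$. Its terms of degree $<2m$ have contractible
realizations, because the functors $C^a$ do. By dimension shifting,
$|\Cy^q\Phi_w|$ is a $K(k,q)$ for $q<2m$.

A \emph{cocycle} on $Z$ is a map $\kappa:Z\to\Cy^q\Phi_w$ of some weight
$\le w'$, where $w'>w$. Composing with a map of resolutions
$i:\Phi_w\to J_{w'}$, which is unique up to homotopy, gives its class
$[\kappa]\in H^q_{w'}(Z)$. Every element of $H^q_w(Z)$ is represented by a
cocycle of weight $\le w$ with values in $J_w$. To \emph{kill} $\kappa$, for
$m<q\le b+1$, is to form the extension
$$
Z_\kappa=\{(z,y)\mid y\in\Phi_w^{q-1},\ dy=\kappa(z)\}.
$$
On its layer $y$ is itself a cocycle. Again by dimension shifting, $[y]$ is a
fundamental class and transgresses to $[\kappa]$, up to a sign depending on $q$.
We absorb this sign in the fundamental class. In the same way one kills, in a
single extension, a family of cocycles $\kappa(v)$ depending linearly on $v$ in
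a graded vector space.
\end{Construction}

\begin{Lemma}\label{lift}
Let $Y$ be a bounded tower and let all weights be bounded.
\begin{itemize}
\item[a)] If a family of cocycles $\kappa$ has class zero in $H_{w'}(Y)$, one
can efficiently construct a trivial extension $\tilde Y$ of $Y$ and a bounded
map $\tilde Y\to Y_\kappa$ over $Y$.
\item[b)] If two families $\kappa_1$, $\kappa$ have the same class in
$H_{w'}(Y)$, one can efficiently construct a trivial extension $\tilde Y$ of
$Y_{\kappa_1}$ and a bounded map $\tilde Y\to Y_\kappa$ over $Y$, such that the
fundamental classes of the two layers agree on the fibre of $\tilde Y\to Y$.
\end{itemize}
\end{Lemma}

\begin{proof}
Enlarge $w'$ if necessary, and consider $i:\Phi_w\to J_{w'}\subset\Phi_{w'}$. In
case a), solve the linear equation $i\kappa=d\gamma$ for a map
$\gamma:Y\to J_{w'}^{q-1}$ of weight $\le w'$, and put
$$
\tilde Y=\{(z,y,h)\in Y\x\Phi_w^{q-1}\x\Phi_{w'}^{q-2}\mid
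dy=\kappa(z),\ iy-dh=\gamma(z)\}.
$$
The left hand sides form the differential of the shifted mapping cone of $i$.
This is an exact complex, bounded below, whose terms of degree $<2m$ have
contractible realizations. By induction on the degree its functors of cocycles
have contractible realizations too. Thus $\tilde Y$ is a trivial extension, and
forgetting $h$ maps it to $Y_\kappa$.

In case b), solve $i\kappa-i_1\kappa_1=d\gamma_0$ on $Y$. Apply the same
construction to $Y_{\kappa_1}$ with $\gamma=\gamma_0+i_1y_1$, where $y_1$ is the
new variable of $Y_{\kappa_1}$. Over the base point of $Y$ one has
$iy-i_1y_1=dh$, so that $[y]=[y_1]$.
\end{proof}

\begin{Lemma}\label{power}
In degrees $\le b+1$ the action of each generator $Sq^i$ or $\beta^\epsilon P^i$
on $H^*|Z|$ lifts to an operation $H_w(Z)\to H_{pw}(Z)$. For bounded $Z$ and $w$
it can be evaluated efficiently.
\end{Lemma}

\begin{proof}
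Let $\mathcal W$ be the standard free resolution for the cyclic group of order
$p$, with generators $c_l$. The complex $\Hom(J_w^{\ox p},J_{pw})$ computes
$\Ext^*(k,k)$, so it has no negative cohomology and $H^0=k$. Hence there is an
invariant chain map $\theta:\mathcal W\ox J_w^{\ox p}\to J_{pw}$ inducing the
identity of $k$, unique up to invariant homotopy. Its components
$\theta(c_l\ox-)$, $l\le2pm$, are found successively by linear algebra. For a
cocycle $u:k_w[Z]\to J_w^q$, compose $\theta(c_l\ox u^{\ox p})$ with the map
$k_{pw}[Z]\to k_w[Z]^{\ox p}$ dual to multiplication of functions.

The usual natural cochain operations are $p$-linear. Applied on the simplicial
sets $\Hom(C,\Delta_\bullet)$ they give such a map $\theta$ for the resolutions
$I_{\Delta_\bullet}$ of \ref{ext}. By uniqueness our operations cover the usual
ones on $H^*|Z|$. Up to known nonzero scalars these include all $Sq^i$ and
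$\beta^\epsilon P^i$, see \cite{May}.
\end{proof}

\section{Weight and length}

The groups $H_w$ can be computed, but it is ordinary cohomology that we need. In
this section we compare the two on a Koszul tower, with bounds independent of
the module and of the range of degrees. We begin with a single layer. Here the
comparison is close to the classical calculation of the derived functors of
symmetric powers, compare \cite{Priddy2}; we prove the form that is needed.

\begin{Lemma}\label{layer}
Let $L$ be a layer of weight $\omega$. In degrees $\le b+1$, where $H^*|L|$ is
free over $\A$ on the fundamental classes, the map $H_w(L)\to H^*|L|$ is
injective. Its image contains all elements of length $\le\ell$ if
$w\ge\omega p^\ell$, and it consists of elements of length $\le2+\log_pw$.
\end{Lemma}

\begin{proof}
Up to linear homotopy equivalence $|L|=\tilde k[Y]$ for a wedge of spheres $Y$.
Polynomial functions of degree $\le d$ are dual to the group algebra of
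$\tilde k[Y]$ modulo the $(d+1)$-st power of the augmentation ideal. This group
algebra is $k[t_y]/(t_y^p)$, where $t_y=[y]-1$ and $y$ runs over the non-base
points. Its grading by degree in the $t_y$ is natural in the pointed set $Y$. So
the filtration by degree splits, which proves injectivity. The fundamental
classes are linear cochains, so the second claim follows from \ref{power}.

For the third claim we may restrict to one sphere $S^q$, $q\ge m$. Let
$\theta\iota$, with $\theta\in\A$, be represented by a cochain of degree $\le w$
on $K(k,q)$. Let $x$ be the fundamental class of $K(k,1)$ and $y=\beta x$. A
$2$-cochain on $K(k,1)$ is a function of two variables, so $y$ is classified by
a simplicial map $K(k,1)\to K(k,2)$ of degree $\le2p$. Pull back along the
bilinear products $K(k,a)\x K(k,q-a)\to K(k,q)$, $a=1,2$. We find that
$\theta(x\iota_{q-1})$ and $\theta(y\iota_{q-2})$ are represented by cochains of
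degree $\le2pw$ in the variables of $K(k,1)$. The shuffle map shows that the
same holds for their K\"unneth components in $H^*K(k,1)$. Each monomial of a
normalized $l$-cochain on $K(k,1)$ involves all $l$ variables. Hence these
components vanish in degrees $>2pw$.

Now use Milnor's description of the dual of $\A$ \cite{Milnor}. For odd $p$ the
coaction is multiplicative and is given by
$x\mapsto x\ox1+\sum y^{p^i}\ox\tau_i$ and $y\mapsto\sum y^{p^i}\ox\xi_i$. For
$p=2$ it is given by $x\mapsto\sum x^{2^i}\ox\xi_i$. Since $\deg\theta\le q-4$,
the algebra $\A$ acts freely on $\iota_{q-1}$ and $\iota_{q-2}$ in the degrees
concerned. It follows that $\theta$ annihilates the ideal generated by the
$\xi_i$ and $\tau_i$ with $p^i>pw$.

By \cite[Lemma 8]{Milnor} the pairing between admissible monomials and monomials
in the $\xi_i$, $\tau_i$ is triangular for the right lexicographic order, with
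units on the diagonal. So if $i>0$ is the largest number of squares or reduced
powers in an admissible term of $\theta$, then $\theta$ pairs nontrivially with
a monomial divisible by $\xi_i$ or $\tau_i$. Thus $i\le1+\log_pw$, and $\theta$
has length $\le i+1$.
\end{proof}

In particular, for bounded weights, \ref{power} and linear algebra let us pass
efficiently between elements of $H_w(L)$ and their expressions of bounded
length.

\begin{Proposition}\label{control}
Let $Z_j$ be a stage of a Koszul tower whose stages are obtained from each other
by killing cocycles of bounded weight. Then in degrees $\le b-j$ the following
holds.
\begin{itemize}
\item[a)] For bounded $w$ there is a bounded $w'$ such that the kernel of
$H_w(Z_j)\to H(Z_j)$ maps to zero in $H_{w'}(Z_j)$.
\item[b)] For bounded $\ell$ there is a bounded $w$ such that each
$u\in H(Z_j)$ with $\rho u$ of length $\le\ell$ comes from $H_w(Z_j)$.
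\end{itemize}
The bounds depend only on $p$, on $w$ or $\ell$, and on the weights of
$Z_0,\dots,Z_j$.
\end{Proposition}

\begin{proof}
For $j=0$ this is \ref{layer}. We pass from $j$ to $j+1$ using \ref{serre}.

a) Let $u\in H_w(Z_{j+1})$ vanish in $H(Z_{j+1})$. By \ref{layer} its
restriction to $H_w(L_{j+1})$ is zero, so it comes from some $v\in H_w(Z_j)$.
The image $\bar v$ of $v$ in $H(Z_j)$ is a transgression, and hence lies in
$\ker e_j$. By \ref{layer} the element $\rho\bar v\in B_j[j]$ has bounded
length. By \ref{priddy} it equals $\partial a$ with $a\in R_{j+1}$ of bounded
length, and by \ref{split} we have $\bar v=\tau a$. By \ref{layer} again, $a$
lies in $H_{w''}(L_{j+1})$ for a bounded $w''\ge w$. The element $v-\tau a$ of
$H_{w''}(Z_j)$ vanishes in $H(Z_j)$. By induction it vanishes in $H_{w'}(Z_j)$
for a bounded $w'$. Thus $v$ becomes a transgression in weight $w'$, and $u$
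vanishes in $H_{w'}(Z_{j+1})$.

b) The element $\rho u$ lies in $H_{w''}(L_{j+1})$ for a bounded $w''$. Its
transgression vanishes in $H(Z_j)$, and so by a) in $H_w(Z_j)$ for a bounded
$w$. Hence $\rho u=\rho u'$ with $u'\in H_w(Z_{j+1})$. By \ref{split} the
difference $u-u'$ is the image of a fundamental class of $Z_0$, and these have
bounded weight.
\end{proof}

\section{Higher order resolutions}

We can now turn Koszul towers into finite algebraic data, and carry out the step
\ref{syz} by linear algebra.

\begin{Definition}\label{module}
Define integers $w_0=1,w_1,w_2,\dots$, depending only on $p$, as follows. Call
$Z_j$ \emph{standard} if each $Z_i$, $i\le j$, is obtained by an extension of
weight $w_i+1$ which kills cocycles of weight $\le w_i$ with values in
$\Phi_{w_i}$. Let $w_{j+1}$ be the bound given by \ref{control}.b for standard
$Z_j$ and $\ell=1$.

An \emph{$n$-th order module} over $M$ is a Koszul tower of order $n$ for $M$
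with $Z_n$ standard, together with cocycles of weight $\le w_{n+1}$ and with
values in $\Phi_{w_{n+1}}$ which represent the classes $\tau(v)$,
$v\in V_{n+1}$. It is stored as the list of all its cocycles. These determine
the $e_j$, since the $\tau(v)$ generate $\ker e_j$.
\end{Definition}

As $\rho\tau(v)=\partial v$ has length $\le1$, every Koszul tower is equivalent
to a standard one. So every spectrum realizes an $n$-th order module. The size
of an $n$-th order module is at most $(m+\dim M)^c$ with $c$ depending only on
$p$ and $n$, regardless of how it was obtained.

\begin{Lemma}\label{retr}
Let $Z_j$ be standard, $1\le j\le n$. One can efficiently write down a system of
linear equations whose solutions are the retractions
$e:H(Z_j)\to M^{\le b-j}$. Given a solution, one can efficiently evaluate $e$ on
$H_w(Z_j)$ for bounded $w$, the value being an affine function of the solution,
and efficiently find the cocycles of the next standard stage. Conversely, $e$
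can be evaluated efficiently from these cocycles.
\end{Lemma}

\begin{proof}
Suppose an element of $H_w(Z_j)$ has its image in the submodule $M^{\le b-j}$ of
$H(Z_j)$. By \ref{control}.a we find this image by comparing the element with
the fundamental classes of $Z_0$ in $H_{w'}(Z_j)$.

For $v$ in a basis of $V_{j+1}$ find $u_v\in H_{w_{j+1}}(Z_j)$ with
$\rho u_v=\partial v$. For $x$ in a basis of $V_{j+2}$ write
$\partial x=\sum a_{xv}v$, with $a_{xv}$ of length $\le1$. Then
$\sum a_{xv}u_v$ is obtained by \ref{power}, and its image $c_x$ lies in
$M^{\le b-j}$, so we can find it. Since $B_j$ is the cokernel of
$R_{j+2}\to R_{j+1}$, the retractions correspond to the solutions
$e(u_v)\in M$ of
$$
\sum_va_{xv}\,e(u_v)=c_x.
$$
For $u\in H_w(Z_j)$, use \ref{layer} and \ref{priddy} to write
$\rho u=\sum a_v\partial v$ with $a_v$ of bounded length. Then $u-\sum a_vu_v$
has an image $c\in M$, which we can find, and $e(u)=c+\sum a_ve(u_v)$. Finally
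$\tau(v)=u_v-e(u_v)$. If these classes are given, we use them as the $u_v$, with
$e(u_v)=0$.
\end{proof}

For $j=0$ there is no choice, and $e_0$ and $\tau=\partial$ are evaluated by
\ref{layer}.

\begin{Theorem}\label{step}
Given an exact sequence of modules $0\to M'\to F\xrightarrow{\pi^*}M\to0$ with
$F$ free, and an $n$-th order module $Z$ over $M$, one can efficiently construct
an $n$-th order module $Z'$ over $M'$ with the following property. If the
sequence comes from $X\to K\to X'$ as in \ref{syz} and $X$ realizes $Z$, then
$X'$ realizes $Z'$.
\end{Theorem}

\begin{proof}
We construct, stage by stage, $n$-th order modules $(Z',e')$, $(W,\varepsilon)$,
$(Z'',e'')$ over $M'$, $F$, $M$ and a diagram of bounded towers and maps
$$
Z_j\longleftarrow\tilde Z_j\xrightarrow{\ f\ }Z''_j\xrightarrow{\ i\ }W_j
\xrightarrow{\ \sigma\ }Z'_j,
$$
compatible with the preceding stage. On coordinates, $i$ and $\sigma$ will be
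the linear maps induced by the exact sequences
$$
0\to V_l(M')\to V_l(F)\to V_l(M)\to0,\qquad l\le j,
$$
so that $\sigma i$ is constant. The tower $\tilde Z_j$ will be obtained from
$Z_j$ by trivial extensions, and we identify their groups $H_w$ by \ref{serre}.
The map $f$ will be a homotopy equivalence on realizations, with
$\rho f^*=\rho$. At stage $0$ take $Z''_0=\tilde Z_0=Z_0$, and for
$e''_0,\varepsilon_0,e'_0$ take the augmentations.

Suppose the diagram is given at a stage $j\ge1$. We choose the retractions. Put
$e''_j=e_jf^*$; this can be evaluated by \ref{retr}. Next choose any retraction
$\varepsilon_j$ with
$$
\pi^*\varepsilon_j=e''_ji^*.
$$
One exists: the sequence \ref{split} for $W_j$ splits because $B_j(F)$ is
projective, and on the projective summand $e''_ji^*$ lifts through $\pi^*$. It
suffices to impose the condition on the classes $u_v$ of \ref{retr}, so
$\varepsilon_j$ is found by solving a linear system. Finally put
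$e'_j=\varepsilon_j\sigma^*$. This takes values in $M'$ since $i^*\sigma^*=0$,
and it is a retraction.

Now let $j\ge0$, the diagram and the retractions being given. We choose the
cocycles. Take standard cocycles $\kappa'(v)$ on $Z'_j$ representing $\tau(v)$,
$v\in V_{j+1}(M')$. The class $\sigma^*\tau(v)$ is annihilated by
$\varepsilon_j$ and restricts to $\partial v$. By \ref{split} it is the class
$\tau(v)$ of $W_j$. So we can extend $\kappa'\sigma$ to a linear family $\kappa$
of standard cocycles on $W_j$ representing $\tau$ on all of $V_{j+1}(F)$. The
family $\kappa i$ vanishes on $V_{j+1}(M')$ and therefore defines a family
$\kappa''$ indexed by $V_{j+1}(M)$. Its classes satisfy
$e''_j[\kappa''(v)]=0$ and $\rho[\kappa''(v)]=\partial v$, so they are the
classes $\tau(v)$ of $Z''_j$.

If $j<n$, killing $\kappa''$, $\kappa$, $\kappa'$ gives
$Z''_{j+1}\to W_{j+1}\to Z'_{j+1}$. Let $\kappa_1$ be the pullback to
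$\tilde Z_j$ of the cocycles defining $Z_{j+1}$. By \ref{split} the families
$\kappa_1$ and $\kappa''f$ have the same classes in $H(Z_j)$. By
\ref{control}.a they have the same classes in $H_{w'}(\tilde Z_j)$ for a bounded
$w'$. Now \ref{lift}.b gives a trivial extension $\tilde Z_{j+1}$ of
$\tilde Z_j\x_{Z_j}Z_{j+1}$ and a map $\tilde Z_{j+1}\to Z''_{j+1}$ over $f$
which preserves the fundamental classes of the fibres. This map is therefore an
equivalence commuting with $\rho$. The fibre product is obtained from $Z_{j+1}$
by pulling back trivial extensions. This completes the induction.

Altogether we have performed a bounded number of efficient constructions. If $X$
realizes $Z$, it realizes the equivalent tower $Z''$, and \ref{syz} applies to
$Z''\to W\to Z'$.
\end{proof}

\begin{Remark}\label{reset}
The auxiliary towers $\tilde Z_j$ have larger weights than $Z$. They serve only
to transport the retractions and are then discarded. The output $Z'$ again has
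order $n$ and the standard weights. Hence the step can be repeated along a free
resolution of any length, at a cost for each step which depends only on the
modules occurring in that step. We call the resulting sequence of $n$-th order
modules over the syzygies an \emph{$n$-th order resolution}.
\end{Remark}

\section{The $\mathrm E_r$ term of the Adams spectral sequence}

It remains to read off the differentials. The space $D^q(Z)$ of \ref{diff} was
defined by homotopy groups, and we first express it by cohomology.

\begin{Lemma}\label{hur}
For an $n$-th order module $Z$ and $m\le q\le b-n$, the space $D^q(Z)$ can be
found efficiently.
\end{Lemma}

\begin{proof}
We construct bounded towers $Y_j$ and bounded maps $Y_j\to Z_j$ such that
\begin{itemize}
\item[1)] $|Y_j|$ is $(q-1)$-connected and $\pi_q|Y_j|\to\pi_q|Z_j|$ is onto;
\item[2)] the layers of $Y_j$ have no homotopy below degree $q-1$.
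\end{itemize}
For a layer as in 2), all classes of degree $\le q$ have length $\le1$. By
\ref{layer}, \ref{serre} and the five lemma, 2) implies that
$H_w(Y_j)\to H^*|Y_j|$ is bijective in degrees $\le q$ and injective in degree
$q+1$, for all $w$ above a bounded value. Thus we can calculate in $H^*|Y_j|$ in
degrees $\le q$.

Begin with $Y_{-1}=*$. Given $Y_j$, let $V=V_{j+1}[j]$ be the graded space
indexing the cocycles which define $Z_{j+1}$, and pull these cocycles back to
$Y_j$. Write $V=V'\oplus V''$ with
$$
V'=V^{<q}\oplus\ker\bigl(V^q\to H^q|Y_j|\bigr).
$$
The cocycles indexed by $V'$ have class zero in a bounded weight. Apply
\ref{lift}.a to them, and on the resulting trivial extension kill the cocycles
indexed by $V''$. This gives $Y_{j+1}\to Z_{j+1}$, and 2) holds.

Since $(V'')^q$ embeds in $H^q|Y_j|=\Hom(\pi_q|Y_j|,k)$, the boundary map from
$\pi_q|Y_j|$ to $\pi_{q-1}$ of the new layer is onto. So $|Y_{j+1}|$ is
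$(q-1)$-connected. The image in $\pi_q|Z_j|$ of an element of $\pi_q|Z_{j+1}|$
lifts to $\pi_q|Y_j|$. The lift is annihilated by the classes from $V^q$, and so
it lifts further to $\pi_q|Y_{j+1}|$. Moreover the map of fibres is onto on
$\pi_q$, because $V^{q+1}\subset V''$. This proves 1).

By 1), a class in $H^q|Z_n|$ vanishes on $\pi_q|Z_n|$ if and only if it pulls
back to zero on $Y_n$. Therefore $D^q(Z)$ is the annihilator of the kernel of
$$
M^q\oplus V_{n+1}^{q+n}\to H^q|Z_n|\to H^q|Y_n|,
$$
and this composite is computed on the given cocycles.
\end{proof}

\begin{Theorem}\label{general}
Fix $p$ and $r\ge2$. Let $X$ realize a given $(r-1)$-th order module over $M$,
and let $N$ be the total dimension of the minimal free resolution of $M$ in
degrees $\le b$. Then the Adams differentials $d_2,\dots,d_r$ of $X$, on all
classes of internal degree $t\le b-r+1$, can be computed in time polynomial in
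$m+N$.
\end{Theorem}

\begin{proof}
Compute the minimal resolution by linear algebra, as a series of exact sequences
$$
0\to M_{s+1}\to F_s\to M_s\to0,\qquad M_0=M.
$$
They are the truncated cohomology of cofibre sequences $X_s\to K_s\to X_{s+1}$
forming a minimal Adams resolution of $X=X_0$. The module $M_s$ lies in degrees
$\ge m+s$, so at most $m$ of these modules are nonzero. By \ref{step} we obtain
in succession $(r-1)$-th order modules $Z^{(s)}$ over $M_s$ realized by $X_s$.
By \ref{reset} the total time is polynomial in $m+N$.

We have $\mathrm E_2^{s,t}=\pi_tK_s$. The differential $d_r$ on this group is
the additive relation
$$
\pi_tK_s\to\pi_tX_{s+1}\leftarrow\pi_{t+r-1}X_{s+r}\to\pi_{t+r-1}K_{s+r}.
$$
Its domain consists of the classes surviving to $\mathrm E_r$, and its
indeterminacy of the boundaries of the shorter differentials. The same relation
is $d_r$ on the zero line of the spectral sequence of $X_s$. From $\mathrm E_2$
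on, that spectral sequence is independent of the Adams resolution. So by
\ref{diff} the relation is the image of $D^t(Z^{(s)})$ under the identification
of $\Ext$ groups given by a chain map $F_{s+\bullet}\to R_\bullet(M_s)$ over
$M_s$. The first $r+1$ components of such a chain map are found by linear
algebra, and $D^t(Z^{(s)})$ by \ref{hur}. The shorter differentials are obtained
in the same way from the lower stages of the towers.
\end{proof}

For the sphere no topological input is required, and we arrive at the main
result.

\begin{Theorem}\label{main}
For every prime $p$ and every $r\ge2$ there is a deterministic algorithm which,
given $T$, computes the terms $\mathrm E_2^{s,t},\dots,\mathrm E_{r+1}^{s,t}$ of
the mod $p$ Adams spectral sequence of the sphere and the differentials
$d_2,\dots,d_r$ on them, for all $s$ and all $t\le T$, in
$\exp(O(\log^3T))$ steps. The terms are given as explicit subquotients of
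$\Ext_\A^{s,t}(k,k)$, in the basis provided by a minimal resolution.
\end{Theorem}

\begin{proof}
Take $m=T+r+5$, $b=2m-5=m+T+r$ and $X=S^m$. By \ref{sphere}.2 each of the linear
systems \ref{retr} has exactly one solution. Solving them for $j=1,\dots,r-1$
produces, in time polynomial in $T$, an $(r-1)$-th order module realized by
$S^m$. Apply \ref{general}. The kernels and images of the relations found there
are the cycles and boundaries which define the terms up to $\mathrm E_{r+1}$.

It remains to estimate $N$. In degrees $\le T+r$ the dual of $\A$ has
$O(\log T)$ algebra generators. So $\A$ has dimension $\exp(O(\log^2T))$ in this
range. The group $\Ext_\A(k,k)$ is no larger than the initial term of the May
spectral sequence \cite{MaySS}. In internal degrees $\le T+r$ that term is
spanned by the monomials in $O(\log^2T)$ generators of positive degree, so its
dimension is $\exp(O(\log^3T))$. The number $N$ is at most the product of these
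two dimensions.
\end{proof}

\begin{Remark}
The conclusion of \ref{main} also holds for any fixed finite spectrum $X$ with
$\Ext_\A^{j+1,j}(H^*X,H^*X)=0$ for $1\le j<r$, for example the mod $p$ Moore
spectrum. Indeed, for large $b$ the difference of two retractions is then a map
$B_j[j]\to M$ which extends to $R_j[j]$. It can be absorbed in the choice of the
lift $X\to Z_j$, so any solutions of the systems \ref{retr} will do. For a
general spectrum the cohomology does not determine the differentials, and the
higher order module is part of the input in \ref{general}, just as secondary
cohomology is for $r=2$.
\end{Remark}

\end{document}
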